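\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Template}{\mathsf{Template}}
\newcommand{\Learn}{\mathsf{Learn}}

\title{A Short Proof That Forest-Isomorphism Is Testable with $O(\log n)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Kusumoto and Yoshida proved that isomorphism of $n$-vertex forests, with no bound on the degrees, can be tested with $\polylog(n)$ queries in the adjacency list model.
  We give a short, self-contained proof of their theorem, which also lowers the query complexity to $O(\log n)$ for every fixed $\varepsilon$.
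  We show that this many queries suffice to learn a forest up to isomorphism and $\varepsilon n$ edge modifications.
  It follows that every graph property of forests is testable within the same bound.
\end{abstract}

\section{Introduction}

The goal of \emph{property testing}~\cite{RS96} is to tell, from a small part of the input, whether the input has a given property or needs many changes to acquire it.
We study forests in the \emph{adjacency list model}~\cite{KKR04}.
An algorithm knows the vertex set $\{1,\dots,n\}$ of the input, and in one query it obtains the degree of a vertex or the $i$-th neighbor of a vertex.
Degrees may be as large as $n-1$.

Let $d(G,H)$ be the least number of edge insertions and deletions that make $G$ isomorphic to $H$.
An \emph{$\varepsilon$-tester for forest-isomorphism} is given two $n$-vertex forests $G$ and $H$.
With probability at least $2/3$, it must accept if $d(G,H)=0$ and reject if $d(G,H)\ge\varepsilon n$.
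The main theorem of Kusumoto and Yoshida~\cite{KY14} states that $\polylog(n)$ queries suffice, where the exponent of $\log n$ depends on $\varepsilon$.
We give a simpler proof, in which the exponent is one.
Below, $O_x(\cdot)$ hides a factor that depends only on $x$.

\begin{theorem}\label{thm:iso}
  For every $\varepsilon\in(0,1)$, forest-isomorphism has an $\varepsilon$-tester that makes $O_\varepsilon(\log n)$ queries, even when both forests are accessible only through queries.
\end{theorem}

We derive Theorem~\ref{thm:iso} from a statement about a single forest.
Here, graphs with different numbers of vertices are compared after adding isolated vertices.

\begin{theorem}\label{thm:learn}
  For every integer $s\ge2$, there is an algorithm that makes $O_s(\log n)$ queries to an $n$-vertex forest $G$ and outputs a forest $F$ with $\E[d(G,F)]\le 12n/s$.
\end{theorem}

The general testability result of~\cite{KY14} follows too, with the improved bound.

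\begin{theorem}\label{thm:every}
  For every graph property $P$ and $\varepsilon\in(0,1)$, $O_\varepsilon(\log n)$ queries to a forest $G$ suffice to distinguish, with probability at least $2/3$, the case that $G$ satisfies $P$ from the case that $d(G,H)\ge\varepsilon n$ for all $n$-vertex graphs $H$ satisfying $P$.
\end{theorem}

As in~\cite{KY14}, the theorems bound the number of queries and not the running time.
The hidden factor, which we do not optimize, is triply exponential in a polynomial of $1/\varepsilon$.

\paragraph{Techniques}
The proof has three steps.
First, we declare the high-degree vertices and a few random vertices to be centers, and attach each vertex to a nearest center.
This cuts $G$ into rooted trees in which every subtree of the root has constant size.
Few edges are lost because, in a forest, each lost edge creates one more component.
Second, we replace each tree by a \emph{template}, obtained by sampling a constant number of subtrees of the root and repeating each of them $w$ times, where $w$ is a power of two.
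There are only $O_s(\log n)$ templates.
Third, we sample vertices to estimate how often each template occurs.

The tester of~\cite{KY14} splits the trees of both forests into classes by root degree, and compares the forests class by class.
For this it uses a partition that respects isomorphisms, sets aside roots that lie near a class boundary or lose most of their edges, analyzes a min-cost flow between sketches, and invokes the theorem of Newman and Sohler~\cite{NS13} for the bounded-degree class.
We need none of these steps.
Each forest is approximated separately, so it does no harm if isomorphic forests are cut differently or isomorphic trees receive different templates.
Moreover, the error at a root is charged to its degree in the original forest, and the errors are added in expectation.
Hence no individual estimate has to be accurate.

\paragraph{Related works}
The shape of our components, the sampling of subtrees of a root, and the geometric scale of degrees all come from~\cite{KY14}.
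That paper also gives a lower bound of $\Omega(\sqrt{\log n})$ queries, so the dependence on $n$ in Theorem~\ref{thm:iso} is at most the square of the optimal one.

The only other proof of the theorem that we know is due to Babu, Khoury, and Newman~\cite{BKN16}, who obtain $\polylog(n)$ queries for the larger class of outerplanar graphs.
They decompose the input by running a bounded-degree partitioning oracle on the low-degree vertices and then separating the high-degree vertices by multiway cuts.
Peng and Yu~\cite{PY26} recently adapted this decomposition to test induced-subgraph freeness.
Our argument is specific to forests, and it uses no partitioning oracle as a black box.

Partitioning oracles are due to Hassidim et al.~\cite{HKNO09}.
Ours adapts the random Voronoi partition that Levi, Ron, and Rubinfeld~\cite{LRR16} use to construct spanners, including the device of turning remote vertices into singletons.
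Approximating a bounded-degree graph by counting the types of its parts is the method of~\cite{NS13}; see also Basu, Kumar, and Seshadhri~\cite{BKS21}.
Templates, which are an instance of ordinary stratified sampling, let us apply this method to parts of unbounded size.

\paragraph{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:partition} constructs the partition.
Section~\ref{sec:one} approximates one tree of the partition.
Section~\ref{sec:general} treats the whole forest and proves Theorems~\ref{thm:learn} and~\ref{thm:iso}.
Theorem~\ref{thm:every} is deduced in Appendix~\ref{app:every}.

\section{Preliminaries}\label{sec:pre}

We assume $n\ge2$ and write $|G|$ for the number of vertices of a graph $G$.
The symbol $\deg(v)$ always refers to the degree in the input forest, so $\sum_v\deg(v)\le 2n$.

For arbitrary graphs $G$ and $H$, we define $d(G,H)$ after adding isolated vertices so that the two graphs have equally many vertices.
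The amount of padding is irrelevant, since $d(G,H)=|E(G)|+|E(H)|-2e$, where $e$ is the maximum number of edges in a graph that is isomorphic to a subgraph of each.
We use three immediate facts.
\begin{itemize}
  \item The triangle inequality holds for $d$ (pad all three graphs to the same size).
  \item For disjoint unions, $d(\bigsqcup_i G_i,\bigsqcup_i H_i)\le\sum_i d(G_i,H_i)$.
  \item For trees $C$ and $T$, we have $\bigl||C|-|T|\bigr|\le d(C,T)$ (compare the numbers of edges).
\end{itemize}
We also use the inequality $\E|Y-\E Y|\le\sqrt{\Var[Y]}$ for a random variable $Y$.

A \emph{branch} of a rooted tree is the subtree formed by a child of the root and its descendants, rooted at that child.
Fix an integer $s\ge2$, and set $r=s^2$ and $b=s^r$.
Let $\calA$ consist of the empty tree and all rooted trees with at most $b$ vertices, up to rooted isomorphism.
Set $t=|\calA|$ and $m=(sbt)^2$.
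All these parameters depend only on $s$.

\section{Partitioning Oracle}\label{sec:partition}

Give each vertex of the input forest $G$ an independent coin that shows heads with probability $1/s$.
An algorithm tosses a coin when it first needs it and remembers the result.
A vertex is a \emph{center} if
\begin{enumerate}
  \item[(a)] its degree exceeds $s$, or
  \item[(b)] its coin shows heads, or
  \item[(c)] it is the smallest vertex in a component of $G$ that has at most $r$ vertices.
\end{enumerate}
Let $h(u)$ be the distance in $G$ from $u$ to a nearest center, possibly $\infty$.
If $1\le h(u)\le r$, the \emph{parent} of $u$ is the first vertex $x$ in its adjacency list with $h(x)=h(u)-1$.
The other vertices, namely the centers and those with $h(u)>r$, are \emph{roots}.
Let $G'$ be the spanning subforest of $G$ whose edges join the non-roots to their parents.

Since $h$ drops by one at each step to a parent, every vertex $u$ reaches a root, denoted $\rt(u)$, in at most $r$ such steps.
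Thus $G'$ consists of one rooted tree $C_v$ for each root $v$.
For a root $v$ and an integer $i\ge1$, let $B(v,i)$ be the branch of $C_v$ at the $i$-th neighbor of $v$ in $G$, if that neighbor exists and has parent $v$.
Otherwise, let $B(v,i)$ be the empty tree.

\begin{lemma}[Partitioning oracle]\label{lem:partition}
  The forest $G'$ has the following properties.
  \begin{enumerate}
    \item Every $B(v,i)$ has at most $b$ vertices.
    \item $\E[d(G,G')]\le 4n/s$.
    \item For every outcome of the coins, any $\rt(u)$ and any $B(v,i)$ can be computed with $O_s(1)$ queries to $G$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A branch has at most $r$ levels. It contains no center, so its vertices have degree at most $s$.
  Hence its size is at most $1+s+\dots+s^{r-1}\le b$, which is the first property.

  Suppose that $G$ has $c$ components and that there are $\rho$ roots.
  Then $G$ has $n-c$ edges and $G'$ has $n-\rho$ edges, so $d(G,G')\le\rho-c$.
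  At most $2n/s$ vertices satisfy (a), on average $n/s$ satisfy (b), and at most $c$ satisfy (c).
  It remains to count the vertices $u$ with $h(u)>r$.
  By (c), there are none in components with at most $r$ vertices.
  If $u$ lies in a larger component, then at least $r$ vertices are within distance $r$ of $u$, and so
  \[
    \Pr[h(u)>r]\le(1-1/s)^r\le e^{-s}\le 1/s.
  \]
  Therefore $\E[\rho]\le c+4n/s$, which gives the second property.

  For the third property, note that each of the following tasks takes $O_s(1)$ queries.
  To decide whether $u$ is a center, read its degree and its coin, and explore its component until it is exhausted or $r+1$ vertices have been seen.
  To compute $\min(h(u),r+1)$, run a BFS from $u$ level by level, stopping at the first level that contains a center or at level $r$.
  This BFS expands only non-centers, which have degree at most $s$.
  To find the parent of a non-root, compute the same quantity for its at most $s$ neighbors.
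  Following at most $r$ parents then yields $\rt(u)$.
  Finally, to compute $B(v,i)$, check that the $i$-th neighbor of $v$ exists and has parent $v$, and descend from it.
  At each of the at most $b$ vertices reached, the children are found by computing the parents of at most $s$ neighbors.
  \qed
\end{proof}

\section{When the Root of a Tree Is Given}\label{sec:one}

In this section, we fix $G'$ and approximate a single tree $C_v$ by a member of a small family.
Let $w\in\{1,2,4,\dots\}$ be at most $n$, and let $A_1,\dots,A_m\in\calA$.
The \emph{template} $T(w;A_1,\dots,A_m)$ is obtained from a new root by attaching, for each $j$, $w$ copies of $A_j$ as branches.
An empty $A_j$ contributes nothing.
The set $\calT$ of templates, up to isomorphism, satisfies
\begin{equation}\label{eq:few}
  |\calT|\le t^m(1+\log_2 n)=O_s(\log n).
\end{equation}
Algorithm~\ref{alg:template} covers the adjacency list of $v$ by $m$ blocks of length $w$, and lets one random position in each block stand for the whole block.

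\begin{algorithm}[ht]
  \caption{returns a template that approximates $C_v$, given a root $v$.}
  \label{alg:template}
  \begin{algorithmic}[1]
    \Procedure{$\Template$}{$v$}
      \State Let $w\in\{1,2,4,\dots\}$ be minimal with $wm\ge\deg(v)$.
      \For{$j=1,\dots,m$}
        \State Pick $i_j\in\{(j-1)w+1,\dots,jw\}$ uniformly and independently.
      \EndFor
      \State \Return $T(w;B(v,i_1),\dots,B(v,i_m))$
    \EndProcedure
  \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:template}
  The procedure $\Template(v)$ makes $O_s(1)$ queries and returns a tree $T_v\in\calT$ with $\E[d(C_v,T_v)]\le\deg(v)/s$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:partition}, each $B(v,i_j)$ belongs to $\calA$ and costs $O_s(1)$ queries.
  If $w=1$, every position is picked and $T_v$ is isomorphic to $C_v$.
  So assume $w>1$.
  By minimality, $wm<2\deg(v)$.
  In particular, $w\le n$ and $T_v\in\calT$.

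  For a nonempty $A\in\calA$, let $X_A$ and $Y_A$ be the numbers of branches isomorphic to $A$ in $C_v$ and in $T_v$, respectively.
  Each position in $\{1,\dots,wm\}$ is picked with probability $1/w$ and is then counted $w$ times, so $\E[Y_A]=X_A$.
  Since $Y_A$ is $w$ times a sum of $m$ independent indicator variables,
  \[
    \E|Y_A-X_A|\le\sqrt{\Var[Y_A]}\le\sqrt{\frac{w^2m}{4}}=\frac{wm}{2\sqrt m}\le\frac{\deg(v)}{sbt}.
  \]
  We can turn $C_v$ into $T_v$ by deleting or adding $|Y_A-X_A|$ branches of each type $A$.
  A branch accounts for at most $b$ edges, including its edge to the root.
  Hence $d(C_v,T_v)\le b\sum_A|Y_A-X_A|$.
  The sum has at most $t$ terms, and the lemma follows.
  \qed
\end{proof}

\section{General Case}\label{sec:general}

To approximate all of $G$, we estimate, for each template $T$, the total size of the trees whose template is $T$.
We then divide by $|T|$ and round.
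See Algorithm~\ref{alg:learn}.

\begin{algorithm}[ht]
  \caption{returns a forest close to $G$, given $s$ and query access to a forest $G$.}
  \label{alg:learn}
  \begin{algorithmic}[1]
    \Procedure{$\Learn_s$}{$G$}
      \State Pick $q=s^2|\calT|$ vertices $u_1,\dots,u_q$ uniformly and independently.
      \For{each distinct vertex $v$ among $\rt(u_1),\dots,\rt(u_q)$}
        \State $T_v=\Template(v)$
      \EndFor
      \For{each $T\in\calT$}
        \State $\tilde N_T=\frac nq\cdot\#\{j\mid T_{\rt(u_j)}=T\}$
        \State Let $\tilde k_T$ be an integer nearest to $\tilde N_T/|T|$.
      \EndFor
      \State \Return the forest $F$ consisting of $\tilde k_T$ copies of each $T\in\calT$
    \EndProcedure
  \end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:learn}]
  By Lemmas~\ref{lem:partition} and~\ref{lem:template}, each sampled vertex costs $O_s(1)$ queries.
  By~\eqref{eq:few}, the total is $O_s(\log n)$.

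  For the analysis, suppose that we first toss all the coins, then draw $T_v$ for every root $v$, and only then pick $u_1,\dots,u_q$.
  This does not change the distribution of $F$.
  With $v$ ranging over the roots, let
  \[
    F^*=\bigsqcup_v T_v
    \qquad\text{and}\qquad
    D=\sum_v d(C_v,T_v).
  \]
  Then $d(G',F^*)\le D$, and Lemma~\ref{lem:template} gives $\E[D]\le 2n/s$.

  For $T\in\calT$, let $k_T$ be the number of roots $v$ with $T_v=T$, and let $N_T$ be the sum of $|C_v|$ over these roots.
  Then $\sum_T N_T=n$ and
  \begin{equation}\label{eq:size}
    \sum_T\bigl|N_T-k_T|T|\bigr|\le\sum_v\bigl||C_v|-|T_v|\bigr|\le D.
  \end{equation}
  Let $S=\sum_T|\tilde N_T-N_T|$ be the sampling error.
  Conditioned on $G'$ and all $T_v$, the variable $q\tilde N_T/n$ is binomial with parameters $q$ and $N_T/n$.
  Hence $\tilde N_T$ has mean $N_T$ and variance at most $nN_T/q$.
  By the Cauchy--Schwarz inequality, the conditional expectation of $S$ is at most
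  \[
    \sum_T\sqrt{\frac{nN_T}{q}}\le n\sqrt{\frac{|\calT|}{q}}=\frac ns,
  \]
  and so $\E[S]\le n/s$.

  Since $k_T$ is an integer, $\tilde k_T$ is at least as close to $\tilde N_T/|T|$ as $k_T$ is.
  Thus rounding at most doubles the error, that is, $|\tilde k_T-k_T|\le2\bigl|\tilde N_T/|T|-k_T\bigr|$.
  Adding or deleting a copy of $T$ changes fewer than $|T|$ edges, so~\eqref{eq:size} gives
  \[
    d(F^*,F)\le\sum_T|T|\cdot|\tilde k_T-k_T|
    \le2\sum_T\bigl|\tilde N_T-k_T|T|\bigr|\le 2S+2D.
  \]
  By the triangle inequality along $G,G',F^*,F$ and Lemma~\ref{lem:partition},
  \[
    \E[d(G,F)]\le\E[d(G,G')]+3\E[D]+2\E[S]\le\frac{4n+6n+2n}{s}=\frac{12n}{s},
  \]
  as required.
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:iso}]
  Set $s=\lceil144/\varepsilon\rceil$, and compute $F_G=\Learn_s(G)$ and $F_H=\Learn_s(H)$ with $O_\varepsilon(\log n)$ queries.
  Accept if and only if $d(F_G,F_H)<\varepsilon n/2$.
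  This comparison needs no further query.

  Let $Z=d(G,F_G)+d(H,F_H)$.
  Theorem~\ref{thm:learn} gives $\E[Z]\le\varepsilon n/6$, so by Markov's inequality $Z<\varepsilon n/2$ with probability at least $2/3$.
  In that event,
  \[
    |d(F_G,F_H)-d(G,H)|\le Z<\varepsilon n/2.
  \]
  Hence the tester accepts if $d(G,H)=0$ and rejects if $d(G,H)\ge\varepsilon n$.
  \qed
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:every}}\label{app:every}

\begin{proof}
  Compute $F=\Learn_s(G)$ for $s=\lceil72/\varepsilon\rceil$.
  Accept if and only if some $n$-vertex graph $H$ satisfying $P$ has $d(F,H)<\varepsilon n/2$.
  By Theorem~\ref{thm:learn} and Markov's inequality, $d(G,F)<\varepsilon n/2$ with probability at least $2/3$.
  Assume that this event occurs.
  If $G$ satisfies $P$, the choice $H=G$ makes the algorithm accept.
  Conversely, if the algorithm accepts, then $d(G,H)<\varepsilon n$ for some $n$-vertex graph $H$ satisfying $P$.
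  \qed
\end{proof}

\end{document}
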